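# A short proof of Goldstein's special Lagrangian fibration theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Goldstein proved that a Borcea–Voisin threefold, with a suitable Kähler metric, is fibred by special Lagrangian tori, and that this fibration has a mirror. His proof compactifies a moduli space of pseudoholomorphic curves. We give a proof that uses no moduli space and no pseudoholomorphic curve theory. It rests on two contraction arguments and one exact sequence of sheaves.

## 1. Introduction

Let $E=\mathbb C/(\mathbb Z+i\mathbb Z)$, and write $z_j=x_j+iy_j$ on $E^3$. Let $\Gamma\cong\mathbb Z_2^2$ be generated by
$$\alpha(z)=(\tfrac12-z_1,\ \tfrac12-z_2,\ z_3),\qquad \beta(z)=(-z_1,\ z_2,\ -z_3).$$
Let $M$ be the crepant resolution of $E^3/\Gamma$, with holomorphic volume form $\Omega=i\,dz_1\wedge dz_2\wedge dz_3$. A real 3-dimensional submanifold is *special Lagrangian* for a Kähler form $\omega$ if $\omega$ and $\operatorname{Im}\Omega$ vanish on it.

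The main theorem of [G], proved in §3.3 there, is the following.

**Theorem (Goldstein).**

**(a)** *There are a Kähler form $\omega$ on $M$, a closed 3-manifold $B$, and a smooth surjection $f:M\to B$ whose fibres are special Lagrangian at their smooth points. Over the complement $B_0$ of finitely many circles, $f$ is a smooth 3-torus bundle. Every other fibre is the product of a circle with a connected union of at most two rational curves. Outside four thin tubes, $\omega$ is flat and the fibres are the tori $\{x=\mathrm{const}\}$.*

**(b)** *There are a closed symplectic manifold $(M',\omega')$, a compatible almost complex structure, a nowhere vanishing $(3,0)$-form $\Omega'$, and a special Lagrangian fibration $f':M'\to B$ that is a topological and symplectic mirror of $f$.*

As in [G], the rational curves are holomorphic for an auxiliary structure on a 4-dimensional factor of the tube. Mirrors are defined in §5.

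### Previous results

Gross and Wilson [GW] constructed special Lagrangian fibrations of K3 surfaces by hyperkähler rotation. They also fibred Borcea–Voisin threefolds, but for degenerate metrics. Lu [L] perturbed flat tori to special Lagrangian tori for Ricci-flat metrics on $M$, away from the exceptional set. Recently Elmi [E] fibred open subsets of related threefolds, using a singular Kähler form.

Goldstein's is the only proof of the Theorem that I know. He glues Eguchi–Hanson metrics to the flat metric and reduces to pseudoholomorphic tori for a non-integrable structure. He then uses:

- McLean's deformation theory;
- Gromov compactness and factorisation through simple curves;
- positivity of intersections and the Micallef–White adjunction formula;
- a symmetry argument, to show that only finitely many curves are singular;
- the degree of a pseudocycle, to show that the fibres fill $M$.

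The related fibration theorem for surfaces in [CJL] also uses deformation and compactness theory.

### What is new

We remove all five steps by choosing the metric differently. It is **exactly Ricci-flat near the singular fibres, and is cut off to the flat metric only where the fibres are graphs over flat tori**. The auxiliary structure is then integrable where it matters. One perturbed flat torus produces a holomorphic map to $\mathbb P^1$. The fibres of this map are automatically disjoint and cover the surface, and only finitely many are singular.

The one extra ingredient is the Ricci-flat Kummer metric, which we construct directly in under a page. The three lemmas of §3 are classical in substance, and we prove them in full. We assume the Eguchi–Hanson metric, basic elliptic theory, and textbook Kähler geometry. We use neither Yau's theorem nor any result of [G].

Our $\omega$ is cohomologous and uniformly close to a glued form of Goldstein's type, but it is not that form. Like his, it is not claimed to be Ricci-flat on all of $M$.

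For (b) we keep Goldstein's regluing map and replace his monodromy argument by a comparison of two lattices. Section 6 treats the two other principal results of [G]; it is not needed for the Theorem.

## 2. Notation

Put $dd^c=\frac i2\partial\bar\partial$ and $\delta=1/100$. On $E^2$ set
$$\omega_0=dx_1\wedge dy_1+dx_2\wedge dy_2,\qquad \sigma=dx_1\wedge dy_2+dy_1\wedge dx_2,\qquad \rho=dy_1\wedge dy_2-dx_1\wedge dx_2 .$$
With $p=x_1-ix_2$ and $q=y_1+iy_2$ we have
$$\rho-i\sigma=-dz_1\wedge dz_2,\qquad \omega_0+i\sigma=dp\wedge dq. \tag{1}$$

Let $X$ be the Kummer K3 surface, the minimal resolution of $E^2/\pm1$. The form $\rho-i\sigma$ extends to a holomorphic volume form on $X$. Let $N\subset X$ be the part over $\{|x|<8\delta\}$. Its *collar* is $\{7\delta<|x|<8\delta\}$.

We recall hyperkähler rotation ([HL]; [GW, §1]). Suppose a Kähler form $\omega$ on $X$ satisfies $\omega^2=c\rho^2$ with $c$ constant. Then its metric is hyperkähler, and $\rho$ is the Kähler form of a second complex structure $J$ with trivial canonical bundle. A real surface is a $J$-complex curve if and only if $\omega$ and $\sigma$ vanish on it.

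## 3. Three lemmas

The first lemma is the Kummer construction. See [T], [D] and [S] for other proofs; the overall scheme below is the usual one.

**Lemma 1.** *For small $t>0$ there is a Kähler form $\omega_t$ on $X$ whose square is a constant multiple of $\rho^2$. On $\{\delta\le|x|\le8\delta\}$ it equals $\omega_0+dd^cu_t$, where $u_t\to0$ in $C^4$ as $t\to0$.*

*Proof.* **The equation.** In coordinates centred at each of the 16 fixed points, put $s=|z|^2$ and $w=\sqrt{s^2+t^2}$. The function $w$ is smooth on the resolution. The Eguchi–Hanson form is $dd^cF(s)$ with $F'=w/s$. It is Kähler on the resolution and its square is $\rho^2$.

On the annuli $\delta/2\le|z|\le\delta$ we can take $F=s+O(t^2)$, with all derivatives. Cutting off $F-s$ there gives a Kähler form $\tilde\omega$. It is Eguchi–Hanson on the *cores* $\{|z|\le\delta/2\}$ and equals $\omega_0$ outside the balls of radius $\delta$.

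Choose the constant $c$ so that $e=c\rho^2/\tilde\omega^2-1$ has mean zero with respect to $\tilde\omega^2$. Then $e$ is constant on the cores and is $O(t^2)$ with all derivatives. The equation $(\tilde\omega+dd^cu)^2=c\rho^2$ reads
$$\Delta u=e-Q(u),\qquad \Delta u=\frac{2\,dd^cu\wedge\tilde\omega}{\tilde\omega^2},\quad Q(u)=\frac{(dd^cu)^2}{\tilde\omega^2}.$$
By Stokes' theorem $Q(u)$ also has mean zero.

**Norms.** Extend $w$ positively over $X$ so that, outside the cores, $\log w$ and its derivatives are bounded uniformly in $t$. At each $a\in X$, multiply the metric by $1/w(a)$ and take the ball of a fixed small radius about $a$. These balls have uniformly bounded geometry, and $\log(w/w(a))$ is uniformly bounded on them with all derivatives. This holds because, on a core, the metric and $w$ are $t$ times those of the fixed asymptotically Euclidean model with $t=1$.

Let $\|\cdot\|_k$ be the supremum of the $C^{k,1/2}$ norms on these balls. Then $\|we\|_2\le Ct^2$. The interior Schauder estimate and the bound $w\ge t$ give
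$$\|u\|_4\le C\big(\|w\Delta u\|_2+\sup|u|\big),\qquad
\|w(Q(u)-Q(v))\|_2\le \frac Ct\big(\|u\|_4+\|v\|_4\big)\|u-v\|_4. \tag{2}$$

**The linear estimate.** We claim that, for small $t$,
$$\operatorname{osc}u\le C|\log t|\,\|w\Delta u\|_2. \tag{3}$$
Otherwise there are $t_n\to0$ and functions $u_n$ of oscillation 1 such that $\varepsilon_n=\|w\Delta u_n\|_2$ satisfies $\varepsilon_n|\log t_n|\to0$. Normalise $u_n$ to vanish at a chosen point outside the cores.

By (2), a subsequence converges locally uniformly off the exceptional curves to a bounded harmonic function on the punctured flat torus. The punctures are removable, so the limit is constant, hence zero. In particular $u_n\to0$ uniformly outside the cores.

On a core, radial functions satisfy $\Delta G(s)=\frac sw G'+\frac ws(sG')'$. Hence
$$\Delta\log w=\frac{w^2+t^2}{w^3}\ge\frac1w .$$
So $\varepsilon_n\log w\pm u_n$ is subharmonic there. Since $t_n\le w\le1$, the maximum principle gives
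$$\sup_{\rm core}|u_n|\le\sup_{\partial({\rm core})}|u_n|+\varepsilon_n|\log t_n|\to0 .$$
This contradicts $\operatorname{osc}u_n=1$ and proves (3).

**The solution.** Consider the map $u\mapsto\Delta^{-1}(e-Q(u))$ on mean-zero functions with $\|u\|_4\le t^{3/2}$. By (2) and (3), its values have norm $O(t^2|\log t|)$ and its Lipschitz constant is $O(t^{1/2}|\log t|)$. For small $t$ it therefore has a unique fixed point $u_t$. Since $|dd^cu_t|\le Ct^{1/2}$, the form $\omega_t=\tilde\omega+dd^cu_t$ is positive. It is smooth by elliptic regularity. ∎

The second lemma is the flat case of the standard perturbation argument [M, L].

**Lemma 2.** *Let $\kappa$ be a smooth, compactly supported, exact 2-form on $\mathbb C_p\times E_q$, with $\varepsilon=\|\kappa\|_{C^2}$ small. For each $b\in\mathbb C$ there is a unique mean-zero $g_b$ in the unit ball of $C^{1,1/2}(E,\mathbb C)$ such that $dp\wedge dq+\kappa$ vanishes on the torus*
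$$L_b=\{(b+g_b(q),q):q\in E\}.$$
*Moreover $g_b=O(\varepsilon)$, and $\Phi(b,q)=(b+g_b(q),q)$ is a diffeomorphism of $\mathbb C\times E$.*

*Proof.* Write the pullback of $\kappa$ to the graph of $b+g$ as $-R(b+g)\,d\bar q\wedge dq$. The equation to be solved is
$$\partial g/\partial\bar q=R(b+g).$$
The right side has mean zero because $\kappa$ is exact. It is a polynomial in the first derivatives of $g$ and $\bar g$, whose coefficients are those of $\kappa$ evaluated on the graph. So, for $g$ in the unit ball, its $C^{0,1/2}$ norm and its Lipschitz constant in $(b,g)$ are $O(\varepsilon)$.

On the torus, $\partial/\partial\bar q$ is an isomorphism between the mean-zero parts of $C^{1,1/2}$ and $C^{0,1/2}$. The contraction principle gives a unique solution $g_b$, whose norm and Lipschitz constant in $b$ are $O(\varepsilon)$. Elliptic regularity and the implicit function theorem make it smooth in $(b,q)$. For each $q$, the map $b\mapsto b+g_b(q)$ is the identity plus a contraction. Hence $\Phi$ is a diffeomorphism. ∎

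The third lemma is the classical construction of an elliptic pencil on a K3 surface (compare [BHPV, Ch. VIII]).

**Lemma 3.** *Let $S$ be a compact connected Kähler surface with $b_1=0$ and trivial canonical bundle. Every smooth elliptic curve $C\subset S$ is a regular fibre of a holomorphic surjection $\pi:S\to\mathbb P^1$. Every smooth connected curve homologous to $C$ and disjoint from it is also a regular fibre. All regular fibres are tori, and the finitely many singular fibres are connected unions of rational curves.*

*Proof.* By adjunction, $\mathcal O_C(C)\cong K_C$ is trivial. By Hodge theory, $H^1(S,\mathcal O)=0$. The sequence
$$0\to\mathcal O\to\mathcal O(C)\to\mathcal O_C(C)\to0$$
therefore gives a section $s_1$ of $\mathcal O(C)$ with no zero on $C$. Let $s_0$ be the section defining $C$, and put $\pi=[s_0:s_1]$.

On a connected curve $C'$ disjoint from $C$, the map $\pi$ omits a value, so it is constant. If $C'$ is homologous to $C$, it has the area of a whole fibre. It is therefore that fibre, with multiplicity one.

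There are finitely many critical values. So all regular fibres are diffeomorphic to $C$, and by Stein factorisation all fibres are connected.

Let $Z$ be a component of a fibre $F$. Since $Z\cdot F=0$, we have $Z^2\le0$, with equality only if $F=mZ$. The arithmetic genus of $Z$ is $1+Z^2/2$. Thus $Z$ is rational unless it is smooth elliptic and $F=mZ$. In that case $Z$ moves in a pencil of its own, by the first paragraph. The nearby members lie in regular fibres of $\pi$, so $m=1$ and $F$ is regular. ∎

## 4. The fibration

**Proposition.** *There are a Kähler form $\omega_N$ on $N$ and a proper smooth surjection $f_N$ from $N$ to an open disc $D$ such that:*

1. *The collar is a union of fibres. On it, $\omega_N=\omega_0$ and $f_N$ is the projection to $\pm x$.*
2. *The forms $\omega_N$ and $\sigma$ vanish on the smooth part of every fibre.*
3. *All but finitely many fibres are regular tori $C$, with $\int_C\rho=1$. The others are connected unions of at most two rational curves, counted with multiplicity.*

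*Proof.* **The metric.** Take a cutoff $\chi(|x|)$ supported in $(\delta,7\delta)$ and equal to 1 on $[2\delta,6\delta]$. With $u_t$ from Lemma 1, put $\kappa=dd^c(\chi u_t)$ and
$$\omega_N=\begin{cases}\omega_t&\text{on }|x|<6\delta,\\ \omega_0+\kappa&\text{on }|x|>2\delta.\end{cases}$$
The two formulas agree on the overlap, and $\kappa\to0$ in $C^2$. Fix $t$ so small that $\omega_N$ is Kähler and that Lemma 2 applies to the lift of $\kappa$ to $\mathbb C\times E$, with $|g_b|<\delta$.

**The outer fibres.** Uniqueness in Lemma 2 gives $L_{-b}=-L_b$, and $g_b=0$ for $|b|\ge7\delta$. So the tori $L_b$ with $3\delta<|b|<8\delta$ embed in $N$, and they fibre an open subset of $N$ over the annulus
$$A=\{3\delta<|b|<8\delta\}/\pm1 .$$
On the collar they are the flat tori. Since $\kappa$ is real, (1) shows that $\omega_N$ and $\sigma$ vanish on all of them.

**The inner fibres.** For $3\delta<|b|<5\delta$, the torus $L_b$ lies in the region where $\omega_N=\omega_t$. It is therefore a complex curve for the hyperkähler rotation $J$ of $(X,\omega_t)$. Apply Lemma 3 to $(X,J)$ and one of these tori. The others are homologous to it and disjoint from it, so all are regular fibres of the same map $\pi:X\to\mathbb P^1$. Thus $\pm b\mapsto\pi(L_b)$ is a smooth open embedding of this part of $A$.

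**Gluing.** The hypersurface $\Sigma=\bigcup_{|b|=4\delta}L_b\subset X$ is the full preimage of a smooth circle in $\mathbb P^1$. Its complement has two components, and $\pi$ is onto. So each component is the full preimage of one of the two complementary discs.

The inner component lies in $\{|x|<5\delta\}$, where $\omega_N=\omega_t$. Hence $\omega_N$ and $\sigma$ vanish on the fibres of $\pi$ in this component. Glue its disc to $A$ by the map $\pm b\mapsto\pi(L_b)$. The two fibrations have the same fibres on the overlap, so together they define $f_N:N\to D$.

**Counting components.** Every fibre is homologous to a flat torus, so it has $\rho$-area 1. The periods of $\rho$ on $E^2$ are integers, and a blow-up of $E^2$ maps to $X$ with degree two. So the periods of $\rho$ on $X$ lie in $\frac12\mathbb Z$. Each $J$-complex curve therefore has area at least $\frac12$, and a fibre has at most two components. The rest of (3) is Lemma 3. ∎

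**Proof of Theorem (a).** The projection $x:E^3\to T^3$ is $\Gamma$-equivariant. On $T^3$:

- $\alpha$ fixes the four circles $x_1,x_2\in\{\frac14,\frac34\}$;
- $\beta$ fixes the four circles $x_1,x_3\in\{0,\frac12\}$;
- $\alpha\beta$ shifts $x_1$ by $\frac12$, so it has no fixed point and exchanges these circles in pairs.

The circles are at least $\frac14$ apart, so their $8\delta$-neighbourhoods have disjoint closures. Over these neighbourhoods $M$ consists of four tubes. After centring and cyclically permuting the coordinates, each tube is $N\times E$, with
$$\Omega=(\rho-i\sigma)\wedge(dy_3-i\,dx_3),\qquad -\operatorname{Im}\Omega=\sigma\wedge dy_3+\rho\wedge dx_3. \tag{4}$$

On each tube put
$$\omega=\omega_N+dx_3\wedge dy_3,\qquad f=(f_N,x_3):N\times E\to D\times S^1 .$$
Elsewhere use the flat form and the projection to $T^3/\Gamma$, whose fibres are special Lagrangian. The definitions agree on the collars, so they define $\omega$, $B$ and $f$ globally.

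A fibre in a tube is the product of a fibre of $f_N$ with a circle $\{x_3=\mathrm{const}\}$. The forms $\omega_N$, $\sigma$ and $dx_3$ vanish on it. By (4), so do $\omega$ and $\operatorname{Im}\Omega$. Part (3) of the Proposition gives the remaining assertions. ∎

## 5. The mirror

We recall Definitions 3.3.1 and 3.3.2 of [G], which build on work of Gross and of Hitchin [H]. Let $L$ and $L'$ be the fibres of $f$ and $f'$ over $b\in B_0$, with $L$ oriented by $\operatorname{Re}\Omega$. Lifting $v\in T_bB$ to a vector field along the fibre gives period maps
$$P:H^1(L;\mathbb R)\cong H_2(L;\mathbb R)\to T_b^*B,\qquad P(S)(v)=\int_S\iota_v\operatorname{Im}\Omega,$$
$$P':H_1(L';\mathbb R)\to T_b^*B,\qquad P'(\gamma)(v)=\int_\gamma\iota_v\omega' .$$
The map $P'$ is an isomorphism, by action–angle coordinates. Pulling back the canonical form of $T^*B_0$ gives symplectic forms on the torus bundles
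$$H^1(L;\mathbb R)/H^1(L;\mathbb Z)\qquad\text{and}\qquad H_1(L';\mathbb R)/H_1(L';\mathbb Z).$$
The fibration $f'$ is a *topological mirror* if these bundles are fibrewise linearly isomorphic. It is a *symplectic mirror* if the isomorphism is a symplectomorphism.

It therefore suffices to show that **$P$ and $P'$ send the integral classes to the same lattice in $T_b^*B$**. The isomorphism is then $(P')^{-1}P$, and it is symplectic by definition.

**Proof of Theorem (b).** On the collar of $N$ let $\mu(p,q)=(p,-iq)$. This map preserves each fibre, and
$$\mu^*\omega_0=\sigma,\qquad\mu^*\sigma=-\omega_0,\qquad\mu^*\rho=\rho. \tag{5}$$
Following Goldstein, form $M'$ by reattaching each tube using $\mu\times\mathrm{id}_E$. The fibrations of the pieces fit together to give $f':M'\to B$.

Let $\lambda>0$ be the function with $(\lambda\omega_N)^2=\rho^2$; it equals 1 on the collar. Keep the flat forms outside the tubes, and on each tube put
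$$\omega'=\sigma+dx_3\wedge dy_3,\qquad \Omega'=(\rho+i\lambda\omega_N)\wedge(dy_3-i\,dx_3).$$
By (5) these agree with the outside forms on the collars.

At each point, $(\lambda\omega_N,\sigma,\rho)$ is linearly isomorphic to the flat triple. By (5), so is $(\sigma,-\lambda\omega_N,\rho)$. Hence $\omega'$ is symplectic, and $\Omega'$ is a nowhere vanishing $(3,0)$-form for a compatible almost complex structure. Both $\omega'$ and $\operatorname{Im}\Omega'=\lambda\omega_N\wedge dy_3-\rho\wedge dx_3$ vanish on the fibres.

It remains to compare the lattices. Outside the tubes both are generated by $dx_1,dx_2,dx_3$. In a tube, both fibres are $C\times S^1$, and the lattices are generated by the following covectors, where $\gamma$ runs over $H_1(C;\mathbb Z)$:

- By (4) and $\int_C\rho=1$, the map $P$ sends $\gamma\times S^1$ to $\pm\big(v\mapsto\int_\gamma\iota_v\sigma\big)$, and it sends $C$ to $\pm dx_3$.
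- The map $P'$ sends $\gamma$ to $v\mapsto\int_\gamma\iota_v\sigma$, and it sends $S^1$ to $dx_3$.

So the lattices coincide. ∎

## 6. The other principal results of [G]

### Coassociative fibrations ([G, §4])

On $T^7$ take Joyce's form [J]
$$\varphi_0=dv_{127}+dv_{136}+dv_{145}+dv_{235}-dv_{246}+dv_{347}+dv_{567}.$$
Let $\mathbb Z_2^3$ be generated by the three involutions sending $v$ to
$$(-v_1,-v_2,-v_3,-v_4,v_5,v_6,v_7),$$
$$(a-v_1,\tfrac12-v_2,v_3,v_4,-v_5,-v_6,v_7),$$
$$(\tfrac12-a-v_1,v_2,\tfrac12-v_3,v_4,-v_5,v_6,-v_7),$$
where $a=\frac12$ or $a=0$.

**Corollary.** *The resolution of $T^7/\mathbb Z_2^3$ has a closed $G_2$-form $\varphi$ and a fibration whose regular fibres are 4-tori on which $\varphi$ vanishes. This fibration has a topological mirror of the same kind.*

*Proof.* Project to $(v_1,v_3,v_6)$ if $a=\frac12$, and to $(v_1,v_2,v_7)$ if $a=0$. Among the nontrivial elements, only the three generators have fixed points in the base. These form circles at least $\frac14$ apart.

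Over a neighbourhood of each circle, centring and a signed permutation give coordinates $(z,\theta)\in E^2\times T^3$. In them the projection is $(x,\theta_3)$ and
$$\varphi_0=\omega_0\wedge d\theta_1+\sigma\wedge d\theta_2+\rho\wedge d\theta_3-d\theta_{123}. \tag{6}$$
The stabiliser of the tube is generated by $z\mapsto-z$ and, for some tubes, by a map
$$\tau(x,y,\theta)=(x,\ \nu-y,\ -\theta_1,-\theta_2,\ \theta_3+\tfrac12),\qquad \nu\in\tfrac12\mathbb Z^2 .$$

On $X$, the map $(x,y)\mapsto(x,\nu-y)$ is antiholomorphic. It reverses $\tilde\omega$ and $\sigma$ and preserves $\rho$. Choose $w$ invariant under all these maps. Uniqueness of the fixed points in Lemmas 1 and 2 shows that they reverse $\omega_t$ and $\omega_N$ and preserve each $L_b$. They are therefore $J$-holomorphic, and they preserve $\pi$ by the identity theorem. So they preserve $f_N$.

Resolve the tube as $N\times T^3$, divided by $\tau$ if it is present. Replace $\omega_0$ by $\omega_N$ in (6), and use the map $(f_N,\theta_3)$. The resulting form is closed and $\tau$-invariant, and it vanishes on the fibres. It is a $G_2$-form because a pointwise rescaling of $d\theta_1$ and of $TN$ turns it into (6).

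Goldstein also allows the resolutions in the complex structures with Kähler forms $\sigma$ and $\rho$. The first reduces to the case above by $\mu$ and a quarter turn of $(\theta_1,\theta_2)$. For the second, keep $\omega_0$ and $\sigma$, replace $\rho$ by the glued Eguchi–Hanson form, and take $f_N=p^2$.

For the mirror, reglue by $\mu$, replace $\tau$ by $\mu^{-1}\tau\mu$, and replace the pair $(\omega_N,\sigma)$ by $(\sigma,-\omega_N)$. Outside the tubes, the flat metric identifies $H^1(L;\mathbb Z)$ with $H_1(L';\mathbb Z)$. In the coordinates of a tube, this identification is the standard one on the $(\theta_1,\theta_2)$-torus and, up to sign, Poincaré duality on $C$. It therefore extends over all regular fibres. It descends to the quotient because $\tau$ and $\mu^{-1}\tau\mu$ both act by $-1$ on the first homology of the fibres. ∎

### Volume comparison ([G, Theorem 2.0.2])

Goldstein's cone comparison can be run without smoothing the distance function.

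**Proposition.** *Let $L^k$ be a complete submanifold without boundary, calibrated by $\varphi$, in a complete manifold of sectional curvature at most $K$. Let $V(r)$ be the volume of its intrinsic $r$-ball about $o\in L$, and let $V_K(r)$ be the corresponding volume in the $k$-dimensional space form. Then $V(r)\ge V_K(r)$ for $r\le R=\min(\operatorname{inj}_o,\pi/\sqrt K)$, where the second term is omitted if $K\le0$.*

*Proof.* Let $\operatorname{sn}''+K\operatorname{sn}=0$ with $\operatorname{sn}(0)=0$ and $\operatorname{sn}'(0)=1$. Put
$$h(r)=\frac{V_K(r)}{V_K'(r)}=\int_0^r\Big(\frac{\operatorname{sn}(r-s)}{\operatorname{sn}r}\Big)^{k-1}ds .$$
This function increases on $(0,R)$, because $\operatorname{sn}$ is log-concave.

On the ambient $R$-ball, the radial Poincaré lemma gives $\varphi=d\psi$, where at distance $r$ from $o$
$$\psi(e_1,\dots,e_{k-1})=\int_0^r\varphi(\dot\gamma,Y_1,\dots,Y_{k-1})\,ds .$$
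Here $\gamma$ is the radial geodesic and $Y_i$ is the Jacobi field with $Y_i(0)=0$ and $Y_i(r)=e_i$. Only the normal parts of the $Y_i$ contribute. Rauch's theorem bounds them by $|e_i|\operatorname{sn}s/\operatorname{sn}r$. So $\psi$ has comass at most $h(r)$.

For $r<r'<R$, let $\zeta$ be the Lipschitz function of intrinsic distance that falls linearly from 1 at $r$ to 0 at $r'$. Ambient distance is at most intrinsic distance, so
$$V(r)\le\int_L\zeta\varphi=-\int_Ld\zeta\wedge\psi\le h(r')\,\frac{V(r')-V(r)}{r'-r}.$$
Hence $(\log V)'\ge(\log V_K)'$ almost everywhere. Since $\log V$ is monotone, it follows that $V/V_K$ is nondecreasing. Its limit at $r=0$ is 1, and the case $r=R$ follows by taking a limit. ∎
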